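\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\eps}{\epsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}\ }
\newcommand{\pf}{\medskip\noindent{\em Proof.}\ }
\newcommand{\done}{\hfill$\square$\medskip}

\begin{document}
\title{Strange Nonchaotic Attractors and the Absence of Mode-Locking in a Discontinuous Model of Glacial Cycles with Milankovitch Forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.} Simulations of conceptual climate models suggest that astronomical forcing can determine the sequence of ice ages and yet leave that sequence sensitive to the smallest change in the model. We prove that this happens in the discontinuous model of Walsh, Widiasih, Hahn and McGehee when it is forced at three frequencies. For every parameter in an interval adjoining the onset of glacial cycles, the system has a strange nonchaotic attractor. The mean frequency of ice ages is strictly increasing on this interval, so there is no mode-locking at all. With one or two forcing frequencies, locking occurs arbitrarily close to the onset.

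\section{Introduction}

A periodically forced oscillator with a threshold tends to lock to its forcing \cite{glass}, \cite{khr}. Its mean frequency is then constant on intervals of parameters, and the timing of its cycles is insensitive to small errors. Such {\em mode-locking} is an attractive explanation of the role of the Earth's orbit as pacemaker of the ice ages \cite{hays}.

The Milankovitch forcing contains several frequencies, however, and computations reveal a more delicate picture. Solutions of many glacial models synchronize with the forcing \cite{dcw}, but the synchronized state can depend discontinuously on the astronomical phases \cite{ma}, and slight changes of a parameter can rearrange the ice ages \cite{cruc}, \cite{mca}. An attracting invariant graph over the forcing phases which is not continuous is called a {\em strange nonchaotic attractor} \cite{gopy}, \cite{jager}. To our knowledge, the evidence for these attractors in glacial models has been entirely numerical.

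Walsh, Widiasih, Hahn and McGehee \cite{wwhm} derived a Filippov system for the glacial cycles from Budyko's energy balance model, and proved that it has an attracting periodic orbit. They left open its response to Milankovitch forcing. They also drew attention to the boundary equilibrium bifurcation at which the cycles appear, and to the lack of a singular perturbation theory suited to the problem. The model has since been extended to two hemispheres \cite{nww} and simulated with orbital forcing \cite{wsb}. Periodic forcing of a related model is analyzed in \cite{mb}.

In other systems, strange nonchaotic attractors are known to exist in the presence of special structure \cite{herman}, \cite{keller}, or after resonant parameters have been removed \cite{bjer}, \cite{jager}. Mode-locking, on the other hand, is generic among quasiperiodically forced circle homeomorphisms in the uniform topology \cite{wzj}, \cite{zhang}. The result closest to ours is linear. Goldstein, Schlag and Voda \cite{gsv}, following a conjecture of Chulaevsky and Sinai \cite{cs}, showed that a multi-frequency Schr\"odinger operator with a large analytic potential has no spectral gaps near a unique nondegenerate extremum of the potential. The idea that an additional frequency can eliminate locking comes from that work.

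Here we determine what becomes of the bifurcation in \cite{wwhm} under weak forcing with three frequencies. For {\em every} value of the critical ablation rate $b$ in an interval, we show the following. For almost all astronomical phases, the solutions near the cycle converge exponentially to a single history. That history is not a continuous function of the phases on any open set. Finally, raising $b$ by any small amount $\delta$ inserts additional ice ages, at the rate $\delta^{1+o(1)}$. These properties persist under perturbation of the forcing, and the last one fails for fewer than three frequencies.

The determinants and analytic estimates used in \cite{gsv} are not available here. The return map is nonlinear and discontinuous, has unbounded derivative, and is obtained with only finite smoothness. We use convexity instead. The phases which permit a given list of deglaciations form a strongly convex set. Jarn\'{\i}k's argument for counting lattice points on convex curves \cite{jarnik} then limits the number of resonances, and a midpoint argument shows that resonances cannot cancel every additional deglaciation.

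Section 2 presents the forced model, and Section 3 reduces it to a scalar threshold rule. The rule is analyzed in Section 4, where the main result is Theorem 4.7. The final section discusses the scope of the theorem.

\section{A glacial cycle model with Milankovitch forcing}

\subsection{Model equations}

The variables in \cite{wwhm} are a temperature $w$, the snow line $\eta$ and the ice line $\xi$. They satisfy
\begin{equation}\label{model}
\dot w=-\tau(w-F(\eta)),\quad \dot\eta=\rho(w-G_\pm(\eta)),\quad
\dot\xi=\eps\big(b_\pm(\eta-\xi)-a(1-\eta)\big),
\end{equation}
where, with $L=Q/4.94$,
\begin{align*}
F(\eta)&=\tfrac1{1.9}\Big(0.53\,Q-202+0.912\,L\big(\eta-\tfrac12+\tfrac12s_2(\eta^3-\eta)\big)\Big),\\
G_\pm(\eta)&=T_c^\pm-0.265\,Ls_2(3\eta^2-1).
\end{align*}
The minus sign gives the {\em advancing} field, used in $S_-=\{b(\eta-\xi)<a(1-\eta)\}$. The plus sign gives the {\em retreating} field, used in the opposite region $S_+$. A plane $\Sigma$ separates the two. We keep the values
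$$\tau=1,\ \ \rho=0.1,\ \ a=1.05,\ \ b_-=b_0=1.5,\ \ b_+=b_1=5,\ \ T_c^-=-5.5,\ \ T_c^+=-10$$
from \cite{wwhm}, and let the critical ablation rate $b$ vary near $b_0$.

Without forcing, $Q=343$ and $s_2=-0.482$. These two quantities depend on eccentricity and obliquity. We therefore let them be smooth functions of a phase $\theta\in\T^d=\R^d/\mathbb Z^d$, with $\dot\theta=\omega$ and $\omega_1,\dots,\omega_d$ positive and rationally independent. The forcing is {\em weak} if both functions are $C^4$-close to the constants above. How close may depend on $\eps$ and $\omega$.

A {\em solution} will mean a concatenation of advancing arcs in $\overline{S_-}$ and retreating arcs in $\overline{S_+}$. A switch from advance to retreat is a {\em termination}. When an advancing arc grazes $\Sigma$, both continuations are allowed. We do not consider sliding motions, since in the region studied below the sliding set is repelling.

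Set $z=(w,\eta)$, $u=1-\eta$, $v=1-\xi$, $k=1+a/b$, $k_i=1+a/b_i$ and $\beta=\eps b_0$. Then $S_-=\{v<ku\}$, and
$$\dot v=\beta(k_0u-v)\ \text{ during advance},\qquad \dot v=\eps b_1(k_1u-v)\ \text{ during retreat}.$$

\subsection{The unforced loop}

By \cite[\S5.1]{wwhm}, each unforced $z$-system has two equilibria with $\eta\in[0,1]$, a saddle and, poleward of it, a hyperbolic sink $z_\pm$. The advancing equilibria lie between the retreating ones. The sinks have $\eta_-\approx0.73$ and $\eta_+\approx0.95$. When $b=b_0$, the advancing sink ${\bf Q}_-=\{z=z_-,\ v=k_0u_-\}$ lies on $\Sigma$.

\head{Proposition 2.1} Let $\eps$ be small, $b=b_0$, and the forcing absent. The retreating orbit from ${\bf Q}_-$ enters $S_+$ transversally, and first returns to $\Sigma$ at a point where both fields point strictly into $S_-$. The advancing orbit from that point stays in $S_-$ and tends to ${\bf Q}_-$, and along it $e^{\beta t}(v-k_0u)$ has a negative limit.

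\pf Since $F'>0$ on $[0,1]$, the $z$-systems are cooperative. Their flows preserve the componentwise order, and an orbit with nonnegative initial velocity is increasing \cite[Ch.~3]{smith}. At $z_-$ the retreating velocity is $(0,4.5\rho)$. This orbit therefore increases and stays below $z_+$, so it converges to $z_+$. Likewise the advancing orbit from $z_+$ decreases to $z_-$.

On a bounded time interval $v$ is nearly constant. During the retreat, $v-k_0u$ is thus $C^1$-close to $k_0(u_--u(t))$, which starts with positive slope and remains positive. Afterward $u$ approaches $u_+$ exponentially, and
$$v=k_1u_++(k_0u_--k_1u_+)e^{-\eps b_1t}+O(\eps).$$
As $k_1<k_0$, the orbit first meets $\Sigma$ at a time of order $1/\eps$. There $\dot v$ is negative and of order $\eps$, while $\dot u$ and $z-z_+$ are exponentially small in $1/\eps$. The crossing is therefore transversal.

During the advance, $v-k_0u$ is at first $C^1$-close to $k_0(u_+-u(t))$, which starts with negative slope and remains negative. For later times it equals $-(k_0(u_--u_+)+o(1))e^{-\beta t}+O(e^{-\Lambda t})$, with $\Lambda>0$ independent of $\eps$. \done

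\subsection{The glacial torus}

Under weak forcing, ${\bf Q}_-$ continues to a smooth attracting invariant torus $(z^*(\theta),v^*(\theta))$ of the advancing field. Define $b_*$ by
$$1+a/b_*=\max_\theta\, v^*(\theta)/u^*(\theta).$$
For $b<b_*$ the torus lies in $S_-$ and represents permanent glaciation. At $b=b_*$ it grazes $\Sigma$. For $b>b_*$ the orbits approaching it must terminate. We assume
\begin{itemize}
\item[(N)] the maximum of $v^*/u^*$ is attained at one point and is nondegenerate.
\end{itemize}
When $d=3$ we put $\alpha=(\omega_2,\omega_3)/\omega_1$, write $\|\cdot\|$ for the distance to $\mathbb Z^2$, and also assume
\begin{itemize}
\item[(D)] for some $\gamma>0$, \ $\|n\alpha\|\ge\gamma n^{-3/5}$ for all $n\ge1$.
\end{itemize}
Condition (D) holds for almost every $\omega$, because $\sum n^{-6/5}<\infty$.

Condition (N) is open. It holds, for example, for
$$Q=343+\iota A_1\cos2\pi\theta_1,\qquad s_2=-0.482+\iota(A_2\cos2\pi\theta_2+A_3\cos2\pi\theta_3)$$
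with $A_1A_2A_3\ne0$ and $\iota\neq0$ small. Indeed, to first order a term of angular frequency $\Omega$ changes $v^*/u^*$ by a sinusoid whose amplitude is a nonzero multiple of $\tau F_1-(\tau+i\Omega)G_1$. Here $F_1,G_1$ are the derivatives of $F,G_-$ at $\eta_-$ with respect to the parameter being varied. They are real, and $G_1\ne0$ since $3\eta_-^2\ne1$. A sum of three nonzero sinusoids in separate variables has a unique nondegenerate maximum.

\section{Reduction to a threshold rule}

\subsection{Elimination of the fast variables}

A reduction with an $O(\eps)$ error would not do, since arbitrarily small errors could create locking. We need one that is exact on the attractor, even at grazing.

Put $\zeta=z-z^*(\theta)$. The advancing equation for $\zeta$ has the solution $\zeta=0$ for every $\theta$. By the variational equations, $\zeta(t)$ and its derivatives of order at most three in time, phase and initial value are $O(e^{-\Lambda t})$ on compact subsets of the basin, with $\Lambda>0$ independent of $\eps$. Fix $\eps$ so that Proposition 2.1 holds and $4\beta\le\Lambda$. Replace $v$ by
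$$p=v^*-v-\beta k_0\int_0^\infty e^{\beta t}(u-u^*)(t)\,dt,$$
the integral being taken along the advancing flow. Along that flow,
\begin{equation}\label{pcoord}
\dot p=-\beta p,\qquad v-ku=H(\theta)-p+K(\theta,\zeta),
\end{equation}
where $H=v^*-ku^*$, and $K$ is $C^3$ with $K(\theta,0)=0$. Dependence on $b$ is left implicit.

\head{Proposition 3.1} For weak forcing and $b$ near $b_0$, there are $r>0$ and $C^{2,1}$ functions $Z,D,\Theta$ of $(\theta,b)$ with the following properties.

\smallskip\noindent(i) Suppose a solution with initial phase $\theta$ has a termination with $|\zeta|\le r$. Then $|\zeta|\le r$ at all later terminations. Let $t_n,\theta_n,\zeta_n$ be the data at these terminations, and set $x_n=t_n+D(\theta_n)$, $d_n=|\zeta_n-Z(\theta_n)|$. Then $d_{n+1}\le d_n/2$, and
\begin{equation}\label{rule}
\Theta(\theta+x\omega)-e^{-\beta(x-x_n)}\
\begin{cases}\ \le Cd_n,& x_n\le x\le x_{n+1},\\ \ \ge-Cd_n,& x=x_{n+1}.\end{cases}
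\end{equation}
(ii) The $\theta$-gradients of $D$ and $\Theta$ are small. Under (N), at $b=b_*$ the function $\Theta$ has a unique maximum point $\theta_*$. This maximum is nondegenerate, its value is $0$, and $\partial_b\Theta>0$ there.

\pf We choose $r$ small, then $\pi_0$ small, and then restrict $|b-b_0|$ and the forcing. Implied constants do not depend on $\pi_0$.

By Proposition 2.1, a termination at $(\theta,\zeta)$ with $|\zeta|\le r$ is followed by one retreat, one transversal crossing, and an advance which does not meet $\Sigma$ while $p\ge\pi_0/2$. At time $t$ after the termination, this advance has coordinates
$$p=e^{-\beta(t-D_0(\theta,\zeta))},\qquad \zeta(t)=W(t,\theta,\zeta).$$
Here $D_0$ and $W$ are $C^3$, also in $b$, and $W$ and its derivatives are $O(p^4)$. Moreover $\partial_\theta D_0$ is small, since it vanishes without forcing.

We apply a graph transform to the set of functions $Z(\theta,b)$ of $C^{2,1}$ norm at most $r$. This set is complete in the uniform norm. Given $Z$, let $D(\theta)=D_0(\theta,Z(\theta))$. Then $\chi(\theta)=\theta+D(\theta)\omega$ is a diffeomorphism. Among the advances launched from the graph of $Z$, continued without regard to $\Sigma$, exactly one passes through a given $(\theta,p)$ with $0<p\le\pi_0$. Its $\zeta$-coordinate there is
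$$\mathcal Z(\theta,p)=W\big(D(\theta')-\beta^{-1}\log p,\ \theta',\ Z(\theta')\big),\qquad
\theta'=\chi^{-1}(\theta+\beta^{-1}\omega\log p).$$
Put $\mathcal Z=0$ for $p\le0$. Each $p$-derivative costs a factor $1/p$, so $\mathcal Z$ has $C^{2,1}$ norm $O(\pi_0)$. Hence the equation $p=H(\theta)+K(\theta,\mathcal Z(\theta,p))$ has a unique solution $p=\Pi(\theta)$ with $|p|\le\pi_0$, and $\Pi$ has bounded $C^{2,1}$ norm. The transform of $Z$ is $\mathcal Z(\theta,\Pi(\theta))$. Its norm is $O(\pi_0)\le r$. By the same formulas, it is $O(\pi_0)$-Lipschitz as a function of $Z$ in the uniform norm. Let $Z$ be the fixed point, and set
$$\Theta=(\Pi e^{-\beta D})\circ\chi^{-1}.$$

Compare the solution after $t_n$ with the advance launched from $(\theta_n,Z(\theta_n))$. The latter has $p$-coordinate $\hat p=e^{-\beta(t-x_n)}$. Once $\hat p\le\pi_0$, it satisfies $v-ku=(1+O(\pi_0))(\Pi-\hat p)$ by \eqref{pcoord}. The two differ by $O(d_n\hat p)$ in $p$ and by $O(d_n\hat p^4)$ in $\zeta$. Thus $\Pi-\hat p\le Cd_n$ up to time $t_{n+1}$, and $|\Pi-\hat p|\le Cd_n$ at that time. The substitution $x=t+D(\theta+t\omega)$ gives \eqref{rule}. Also $|\zeta_{n+1}|=O(\pi_0^4)\le r$, and
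$$d_{n+1}\le O(d_n\hat p^4)+|\mathcal Z(\theta_{n+1},\hat p)-\mathcal Z(\theta_{n+1},\Pi)|=O(\pi_0d_n).$$

Finally, $\Pi=H$ wherever $H\le0$, and $\Pi-H$ has first derivatives $O(|H|^3)$. Since $H$ is $C^1$-small in $\theta$ and $\partial_bH=au^*/b^2>0$, statement (ii) follows. \done

Fix a neighborhood $\mathcal U$ of ${\bf Q}_-$ from which advancing orbits keep $|\zeta|\le r$. Proposition 3.1 applies to every solution starting in $\mathcal U\cap S_-$. If $b>b_*$, then $H>0$ on an open set, which the phase visits with bounded gaps. Such a solution therefore terminates infinitely often, with bounded gaps, and $d_n$ decays exponentially in time.

\subsection{Orbits of the threshold rule}

Let $\mu=b-b_*>0$ be small, $P=1/\omega_1$ and $\kappa=e^{-\beta P}<1$. Move the time origin so that the initial phase is $\theta_*+(0,y)$, with $y\in\T^{d-1}$. Write $y_j=y+j\alpha$, where $\alpha=(\omega_2,\dots,\omega_d)/\omega_1$. We call the time interval $x=jP+s$, $|s|\le P/2$, the $j$th {\em beat}, and set
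$$g(y,s)=e^{\beta s}\,\Theta(\theta_*+(0,y)+s\omega).$$
By Proposition 3.1(ii), $g$ is $1$-Lipschitz in $y$, and
\begin{equation}\label{g1}
g(y,s)\le C\mu-c(\|y\|^2+s^2),\qquad g(0,0)\ge c\mu .
\end{equation}
There are also $c_0>0$ and $r_0<\min(1/8,P/2)$ such that
\begin{equation}\label{g2}
g+c_0|y|^2\text{ is concave in }(y,s),\ \text{ and }\ \partial_bg\ge c,\qquad\text{for }|y|,|s|\le r_0.
\end{equation}
These constants do not depend on $\mu$. From now on $|s|\le r_0$, and $f(y)=\max_sg(y,s)$.

\head{Definition 3.2} Let $E=[e_1,e_2]$ be an interval of {\em errors}. An {\em $E$-orbit over $y$}, on a window of consecutive beats, is a sequence of states $p_j\in[0,1]$ together with one of two decisions at each beat.
\begin{itemize}
\item It {\em waits}: $f(y_j)+e_1\le p_j$, and $p_{j+1}=\kappa p_j$.
\item It {\em fires} with offset $s_j$: \ $g(y_j,s)+e_1\le p_j\le g(y_j,s_j)+e_2$ for all $s\le s_j$, and $p_{j+1}=\kappa e^{\beta s_j}$.
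\end{itemize}
An {\em $h$-orbit} is a $[-h,h]$-orbit. The {\em exact orbit with shift $e$}, from a given initial state, is the $\{e\}$-orbit which fires whenever it can. The set of firing beats is the {\em pattern} of the orbit.

\medskip
All errors will be so small that, by \eqref{g1}, firing requires $|y_j|,|s_j|<r_0/2$. Given a solution, let $p_j=e^{-\beta(jP-x_n)}$, with $x_n$ the last of the corrected termination times before beat $j$. By \eqref{rule} this is an $h$-orbit on $[j,\infty)$, with $h$ exponentially small in $j$, and its firings are the terminations.

Three consequences of the definition will be used repeatedly.
\begin{itemize}
\item[(O1)] An orbit over $y$ is an orbit over $y'$ if $E$ is enlarged by $|y-y'|$ on each side.
\item[(O2)] Two orbits whose states at some beat differ by at most $\delta$ can be {\em spliced}: use the decisions and offsets of the first before that beat, and those of the second from then on. At each beat the discrepancy in the state is multiplied by $\kappa$ or by $0$. So any number of such splices, at distinct beats, enlarges $E$ by at most $\delta/(1-\kappa)$ on each side.
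\item[(O3)] A $0$-orbit for the parameter $b\pm\delta$ is a $\pm[c\delta,C\delta]$-orbit for the parameter $b$.
\end{itemize}

\section{Model analysis}

Until \S4.5 we assume $d=3$, (N) and (D).

\subsection{Comparison and concavity}

Fix an initial beat $n_0$ and an initial state $\bar p$. A pattern $\sigma=\{j_1<\dots<j_q\}$ and offsets $s_1,\dots,s_q$ determine the states $p_{j_1}=\kappa^{j_1-n_0}\bar p$ and $p_{j_i}=\kappa^{j_i-j_{i-1}}e^{\beta s_{i-1}}$. Define the {\em slack} of $\sigma$ by
$$U_\sigma(y)=\max_{s_1,\dots,s_q}\ \min_i\ \big(g(y_{j_i},s_i)-p_{j_i}\big).$$

\head{Proposition 4.1} Consider orbits over $y$ starting from $(n_0,\bar p)$.

\smallskip\noindent
(i) If the first $q$ firings of an $E$-orbit form $\sigma$, then $U_\sigma(y)\ge-e_2$.\\
(ii) If $U_\sigma(y)>-e_1$, then every $E$-orbit has fired at least $q$ times by beat $j_q$.\\
(iii) If $\max E<\min E'$, then every $E'$-orbit fires at least as often as every $E$-orbit on the same window.\\
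(iv) $U_\sigma+c_0|y|^2$ is concave on any small disc on which $|y_j|\le r_0$ for all $j\in\sigma$.

\pf Statement (i) is immediate. For (ii), let $s_i^*$ and $p^*_{j_i}$ realize the maximum. We show by induction that the $i$th firing occurs before time $j_iP+s_i^*$. Suppose it has not occurred before beat $j_i$. The inductive hypothesis, or the common initial state if $i=1$, gives $p_{j_i}\le p^*_{j_i}<g(y_{j_i},s_i^*)+e_1$. This forces a firing with offset less than $s_i^*$. Statement (iii) follows from (i) and (ii).

For (iv), each state is a convex function of the offsets. By \eqref{g2}, each expression $g(y_{j_i},s_i)-p_{j_i}+c_0|y|^2$ is jointly concave in $y$ and the offsets. Concavity survives both the minimum and the partial maximum. \done

A {\em band of width $h$} is a set $\{y\in\mathcal D:|U(y)|\le h\}$, where $\mathcal D$ is a closed disc of radius at most $r_0$ and $U+c_0|y|^2$ is continuous and concave on $\mathcal D$. The count in the next proposition is Jarn\'{\i}k's argument \cite{jarnik}, with (D) in place of the lattice.

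\head{Proposition 4.2} A band of width $h$ has area at most $Ch$. If $N$ is large and $h\le N^{-2}$, it contains at most $CN^{2/5}$ of any $N$ consecutive points $y_j$.

\pf At distance $t$ along a ray from the maximum point of $U$ we have $-dU/dt\ge2c_0t$. Polar coordinates give the area bound.

The points $y_j$ are $\gamma N^{-3/5}$-separated. Suppose that one of those in the band, $y'$, were a convex combination $\sum t_jy_j$ of the others in the band. Then
$$U(y')\ge-h+c_0\sum t_j|y_j-y'|^2\ge-h+c_0\gamma^2N^{-6/5}>h,$$
which is impossible. So the $q$ points in the band are the vertices of a convex polygon in $\mathcal D$. Its edge vectors are distinct, and each is congruent to some $n\alpha$ with $|n|<N$. They are therefore $\gamma(2N)^{-3/5}$-separated, and at least half of them have length at least $c\sqrt q\,N^{-3/5}$. The perimeter is bounded, so $q^{3/2}\le CN^{3/5}$. \done

\subsection{Resonances}

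We fix a large integer $M_0$, then a much larger integer $M_1$, and then take $\mu$ small. Inequalities which hold for all large $m$, or all large $M$, are used without comment for $m\ge M_0$ and $M\ge M_1$. Put
$$h_m=e^{-\sqrt m},\qquad \hat h_m=h_me^{m^{0.45}},\qquad N_m=\lfloor e^{\sqrt m/4}\rfloor .$$
Let $B_m$ be the set of $y$ such that, among the $h_m$-orbits over $y$ on $[-m,0]$, some fire and some wait at beat $0$. These sets are closed and decrease with $m$. Both decisions are allowed when $|f(y)-p_0|\le h_m$. Hence
\begin{equation}\label{margin}
y\notin B_m\ \Longrightarrow\ |f(y)-p_0|>h_m\ \text{ for every $h_m$-orbit over $y$ on }[-m,0].
\end{equation}
We will prove by induction that
\begin{itemize}
\item[$(C_m)$] $B_m$ is covered by at most $e^{m^{0.45}}$ bands of width $\hat h_m$.
\end{itemize}
By Proposition 4.2, $(C_m)$ implies that
\begin{equation}\label{count}
\text{at most $N_m^{0.41}$ of any $N_m$ consecutive points $y_j$ lie in $B_m$.}
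\end{equation}

Fix a {\em scale} $M\ge M_1$ and a {\em center} $y$. Let $\bar m=\lceil16\log^2(3M)\rceil$. Then $3M\le N_{\bar m}\le4M$, and $h_{\bar m}$ is of order $M^{-4}$. A beat $j$ is {\em resonant} if $y_j\in B_{\bar m}$. A {\em buffer} is a run of $\ell=\lceil M^{0.55}\rceil$ nonresonant beats. If $(C_{\bar m})$ holds, any $3M$ consecutive beats include at most $M^{0.42}$ resonant ones, so any $\lfloor M/2\rfloor$ consecutive beats contain a buffer.

An $E$-orbit over $y'$ on $[n_0,n_1)$ is {\em tame} if $|y'-y|\le M^{-5}$, if $E\subset[-M^{-5},M^{-5}]$, and if its initial state is the final state of some $2M^{-5}$-orbit over $y$ on $[n_0-\bar m,n_0)$. By (O1), a tame orbit extends backward to a $2M^{-5}$-orbit over $y$, and $2M^{-5}\le h_{\bar m}/2$. Thus all tame orbits make the same decision at a nonresonant beat. Under $(C_{\bar m})$ it follows that
\begin{equation}\label{patterns}
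\text{tame orbits on a window of at most $3M$ beats have at most $2^{M^{0.42}}$ patterns.}
\end{equation}
The {\em standard state} at $n_0$ is the state reached by the exact orbit over $y$ with shift $0$ and $p_{n_0-\bar m}=0$. It meets the condition on the initial state of a tame orbit.

\head{Proposition 4.3} Assume $(C_m)$ for $M_0\le m\le\bar m$. If $[n_0,n_1)$ contains no resonant beat, then any two tame $E$-orbits on it, over the same point $y'$, satisfy
$$|p_{n_1}-p'_{n_1}|\le e^{M^{0.43}}\big(\kappa^{(n_1-n_0)/2}+|E|\big).$$

\pf Let $\Delta_j=|p_j-p_j'|$. If both orbits wait at beat $j$, put $m_j=0$. If both fire, let $m_j\le\bar m$ be the least $m\ge M_0$ with $y_j\notin B_m$. Then \eqref{margin} gives $f(y_j)-p_j>h_{m_j}$. Since $f\le C\mu\le h_{M_0}$, we have $m_j>M_0$, and so $y_j\in B_{m_j-1}$. Also
$$g(y'_j,s)\le f(y_j')-h_{m_j}/2\qquad\text{for }s\le s_j .$$
By concavity, $\partial_sg(y_j',s)\ge h_{m_j}$ for $s\le s_j$. The same holds for $s\le s_j'$. Hence $h_{m_j}|s_j-s_j'|\le\Delta_j+|E|$. For either decision we obtain
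\begin{equation}\label{step}
\Delta_{j+1}\le\kappa e^{m_j}(\Delta_j+|E|).
\end{equation}
Now $m_j\le\sum_{m=M_0}^{\bar m}2m\,{\bf 1}_{B_m}(y_j)$. By \eqref{count}, the sum of the $m_j$ over $l$ consecutive beats is at most
$$\sum_{m=M_0}^{\bar m}2m\Big(\frac l{N_m}+1\Big)N_m^{0.41}\le\frac l2\log\frac1\kappa+M^{0.42},$$
because $\sum mN_m^{-0.59}$ converges and $M_0$ is large. Iterating \eqref{step} completes the proof. \done

\head{Proposition 4.4} $(C_M)$ holds for all $M\ge M_0$. In particular $B_M$ has area at most $h_M^{1-o(1)}$.

\pf First let $M\le M_1$; we may assume $\mu\le h_{M_1}$. By \eqref{g1}, an $h_M$-orbit can fire only where $|y_j|\le C\sqrt{h_M}$. If $y\in B_M$, then (D) excludes any firing in $[-M,0)$, so $p_0\le\kappa^M\le h_M$. Hence $B_M$ lies in the single band $\{|f|\le2h_M\}$.

Now let $M>M_1$, and assume the statement at smaller scales. Cover $\T^2$ by $CM^{10}$ discs of radius $M^{-5}$. Consider one of them, with center $y$, and choose a buffer $[n_0,n_0+\ell)\subset[-M/2,0)$. Let $y'$ be a point of $B_M$ in this disc.

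Every $h_M$-orbit over $y'$ on $[-M,0]$ is tame on $[n_0,0]$. So is the exact orbit over $y'$ with shift $0$ which starts from the standard state at $n_0$. We splice the latter to the former at the end of the buffer. As $\kappa^{\ell/2}\le h_M$, Proposition 4.3 shows that the result is an $\hat h_M$-orbit.

In this way we obtain two $\hat h_M$-orbits over $y'$ which start from the standard state and disagree at beat $0$. Let $j$ be the first beat at which their decisions differ. Let $\sigma$ be the pattern, up to and including $j$, of the one that fires there. Proposition 4.1(i) and (ii) give $|U_\sigma(y')|\le\hat h_M$. By Proposition 4.1(iv), this inequality defines a band in the disc. By \eqref{patterns}, the total number of such bands is at most $CM^{11}2^{M^{0.42}}\le e^{M^{0.45}}$. \done

\subsection{Persistence of an additional termination}

A slight increase of $b$ may create a termination which suppresses a later one, leaving the count unchanged. Locking occurs when every new termination is compensated in this way. We now show that this cannot happen.

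A {\em block} of scale $M$ consists of a center $y$ and a window $I=[n_0,n_1)$ which begins with a buffer in $[-M,-M/2]$ and ends with a buffer in $[M/2,M]$. Let $N_I(y',e)$ be the number of firings in $I$ of the exact orbit over $y'$ with shift $e$, started from the standard state. A point is {\em $e$-critical} if two $\{e\}$-orbits over it, both started from the standard state, fire different numbers of times in $I$.

\head{Proposition 4.5} Let $y^*$ be $e$-critical and $|y'-y^*|\le\delta$, where $|y^*-y|+\delta$ and $|e|+\delta$ are at most $M^{-5}$. Take an exact orbit over $y'$ with shift $e$, on a window containing $[-2M,M]$. It can be spliced inside $I$ in two ways, with different numbers of firings, so that the errors stay within $e^{M^{0.44}}(\delta+h_M)$ of $e$.

\pf On $I$, the given orbit and the two orbits over $y^*$ are tame $[e-\delta,e+\delta]$-orbits over $y'$. By Proposition 4.3, their states at the end of either buffer differ by at most $e^{M^{0.43}}(h_M+2\delta)$. Insert either of the two orbits between these beats, using (O2). Their decisions agree on the first buffer, so the inserted parts have different numbers of firings. \done

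Put $\lambda_M=e^{-M^{0.47}}$, and consider the statement
\begin{itemize}
\item[$(H_M)$] There are a block of scale $M$ and points $y^\pm$ within $M^{-5}/2$ of its center such that $|y^+-y^-|\le M^{-6}$ and $N_I(y^+,-\lambda_M)>N_I(y^-,\lambda_M)$.
\end{itemize}
Assume $(H_M)$. The {\em test segments} are the translates of $[y^-,y^+]$ by perpendicular vectors of length at most $\lambda_M/4$. Let $|e|\le\lambda_M/4$. By (O1) and Proposition 4.1(iii), $N_I(\cdot,e)$ takes different values at the ends of a test segment. It is thus discontinuous somewhere on the segment. Limits of $\{e\}$-orbits are $\{e\}$-orbits, so
\begin{equation}\label{crit}
\text{every test segment contains an $e$-critical point.}
\end{equation}

\head{Proposition 4.6} Let $M_2$ be the least integer with $\lambda_{M_2}\le\mu^2$. Then $(H_M)$ holds for $M=9^iM_2$, $i\ge0$.

\pf For $M=M_2$, take the center and $y^+$ to be $0$. By \eqref{g1}, $f(y^+)\ge c\mu$, and there is a point $y^-$ with $|y^-|\le C\sqrt\mu$ and $f(y^-)\le-\mu$. Since $M$ is of the order of a power of $\log(1/\mu)$, we have $C\sqrt\mu\le M^{-6}$, and (D) excludes firing at the beats $0<|j|\le M$. Thus $p_0\le\kappa^{M/2}\le\mu^2$. It follows that $N_I(y^+,-\lambda_M)=1$ and $N_I(y^-,\lambda_M)=0$.

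Assume $(H_M)$, and write $M'=9M$, $\lambda=\lambda_M$, $\lambda'=\lambda_{M'}$. Then $\hat h_M<\lambda'\le\lambda^{2.8}$. Choose a block $I'$ of scale $M'$ with center $y^-$. It contains $[-4M,4M]$, and the test segments lie within $2M^{-6}\le(M')^{-5}/2$ of its center.

Let $y^*$ be a $2\lambda'$-critical point for $I$ on a test segment. Apply Proposition 4.5, with $\delta=0$, to the exact orbit over $y^*$ on $I'$ with shift $2\lambda'$. We get two orbits from the standard state of $I'$, with different numbers of firings and with errors strictly between $\lambda'$ and $3\lambda'$. By Proposition 4.1(iii),
\begin{equation}\label{jump}
N_{I'}(y^*,3\lambda')>N_{I'}(y^*,\lambda').
\end{equation}

Using \eqref{crit}, choose such a point on each of $q=\lceil e^{M^{0.45}}\rceil$ equally spaced test segments. Sort these points by the pattern of their exact orbit on $I'$ with shift $3\lambda'$, and by their cell in a grid of side $(M')^{-6}/2$. By \eqref{patterns} there are at most $C2^{(M')^{0.42}}<q$ classes. So two of the points, $y^1$ and $y^2$, have the same pattern $\sigma$ and satisfy
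$$\lambda/(2q)\le|y^1-y^2|\le(M')^{-6}.$$
At their midpoint $y^0$, Proposition 4.1(i) and (iv) give
$$U_\sigma(y^0)\ge-3\lambda'+c_0\Big(\frac{\lambda}{4q}\Big)^2>\lambda'.$$
By Proposition 4.1(ii) and \eqref{jump},
$$N_{I'}(y^0,-\lambda')\ge|\sigma|=N_{I'}(y^1,3\lambda')>N_{I'}(y^1,\lambda').$$
This is $(H_{M'})$ for the points $y^0$ and $y^1$. \done

\subsection{Existence of strange nonchaotic attractors without locking}

\head{Theorem 4.7} Let $\eps>0$ be sufficiently small and let $\omega\in\R^3$ satisfy (D). Suppose the forcing is sufficiently weak and satisfies (N). Then there exists $\mu_0>0$ such that system \eqref{model} has the following properties for every $b\in(b_*,b_*+\mu_0)$.

\smallskip\noindent(i) There is a bounded measurable function $\Gamma:\T^3\to\R^3$ such that, for almost every $\theta$, the curve $t\mapsto\Gamma(\theta+t\omega)$ is a solution. Every solution starting in $\mathcal U\cap S_-$ at such a phase $\theta$ converges to it exponentially.

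\smallskip\noindent(ii) There is no nonempty open set on which $\Gamma$ agrees almost everywhere with a continuous function.

\smallskip\noindent(iii) For every phase and every solution starting in $\mathcal U\cap S_-$, the number of terminations per unit time tends to the same limit $\nu(b)$. The function $\nu$ is continuous and strictly increasing. More precisely,
$$\nu(b+\delta)-\nu(b)=\delta^{1+o(1)}\qquad\text{as }\delta\to0^+,$$
uniformly on compact subintervals of $(b_*,b_*+\mu_0)$.

\head{Remark.} The constants in \eqref{g1} and \eqref{g2} are uniform on a $C^4$ neighborhood of the forcing, and hence so is $\mu_0$. For fixed $\eps$ and $\omega$, the conclusions therefore hold on an open set of forcings and parameters $b$.

\pf (i) Let $\mathcal A\subset\T^3\times\R^3$ be the union of the solutions, defined for all time, which have terminations arbitrarily far in the past and satisfy $|\zeta|\le r$ at all of them. The gaps between terminations are bounded above and below, so $\mathcal A$ is compact. It contains the limit set of any solution starting in $\mathcal U\cap S_-$, and so projects onto $\T^3$. On $\mathcal A$ we have $d_n\le2^{-i}d_{n-i}$ for all $i$, so $d_n=0$. Each solution in $\mathcal A$ thus yields a bi-infinite $0$-orbit, and is determined by it.

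By Proposition 4.4, $B_{\bar m}$ has area at most $M^{-3}$ for large $M$. By the Borel--Cantelli lemma, almost every $y$ has the following property: for all large $M$, no beat in $[-M,M]$ is resonant at scale $M$. Fix such a $y$.

Apply Proposition 4.3 to two bi-infinite $0$-orbits on $[-M,j)$, and let $M\to\infty$. Their states at beat $j$ coincide, for every $j$. Hence $\mathcal A$ has a single point $\Gamma(\theta)$ over almost every $\theta$. The function $\Gamma$ is measurable because $\mathcal A$ is compact.

Next apply Proposition 4.3 on $[\lfloor M/2\rfloor,M)$ to this orbit and to the orbit of any other solution, whose errors there are exponentially small in $M$. For large $M$ their decisions agree, and their states at beat $M$ are exponentially close. So the termination times converge exponentially. By Proposition 3.1, so do the values $\zeta_n$. Between terminations a solution is a Lipschitz function of these data, which proves (i).

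\smallskip(ii) The set $\mathcal A$ meets $\Sigma$ only near the transversal crossing of Proposition 2.1, which is reached only by retreat, and near ${\bf Q}_-$, which is reached only by advance. The backward flow on $\mathcal A$ is therefore single-valued, and by compactness it is continuous.

Suppose $\Gamma$ has a continuous version on an open set $O$. Flowing backward gives one on $O-t\omega$ for each $t>0$, and hence on all of $\T^3$. Its graph consists of solutions in $\mathcal A$, whose termination times then vary continuously with the phase. The set of $y\in\T^2$ for which beat $0$ fires is thus open and closed. It is nonempty, and by \eqref{g1} it is not all of $\T^2$. This is a contradiction.

\smallskip(iii) Let $A_M$ be the set of $y$ over which all $h_M$-orbits on $[-M,0]$ fire at beat $0$. The sets $A_M$ are open and increasing, and $A_M\cup B_M$ is closed. The rotation by $\alpha$ is uniquely ergodic. So the lower and upper firing frequencies of any $h_M$-orbit on a half-line lie between the areas $|A_M|$ and $|A_M|+|B_M|$. Thus every solution, and every $0$-orbit, has firing frequency $P\nu(b)=\lim|A_M|$ per beat.

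Take the largest $M$ with $h_M\ge C\delta$. By (O3) and Proposition 4.4,
$$P\,|\nu(b+\delta)-\nu(b)|\le|B_M|\le\delta^{1-o(1)}.$$

For the lower bound we work at the parameter $b+\delta/2$. Let $M$ be the first of the scales in Proposition 4.6 with $h_M\le\delta^2$. For small $\delta$ we have $M\le C\log^2(1/\delta)$, so $\lambda_M=\delta^{o(1)}$. Put $\delta_1=\delta e^{-M^{0.45}}$. Let $V$ be the open $\delta_1$-neighborhood of the set of $0$-critical points on test segments. By \eqref{crit},
$$|V|\ge c\lambda_M\delta_1=\delta^{1+o(1)}.$$

Follow an exact orbit with shift $0$ on a half-line. The beats with $y_j\in V$ have lower frequency at least $|V|$. They are more than $3M$ apart, by (D), since $V$ has diameter at most $3M^{-6}$. Apply Proposition 4.5 around each of these beats, omitting those among the first $2M$. Choose once the larger count every time, and once the smaller count every time. This gives two orbits whose numbers of firings up to beat $n$ differ by at least $(|V|-o(1))n$. By (O2), their errors are at most $e^{M^{0.44}}(\delta_1+h_M)=o(\delta)$.

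By (O3) and Proposition 4.1(iii), the exact orbit for $b+\delta$ fires at least as often as the first of these orbits. The exact orbit for $b$ fires at most as often as the second. Hence $P(\nu(b+\delta)-\nu(b))\ge|V|$. \done

\subsection{One or two frequencies}

Three frequencies are needed in Theorem 4.7(iii).

\head{Proposition 4.8} Assume (N). Let $d=1$, or let $d=2$ with $\omega_2/\omega_1$ Diophantine. Then intervals of $b$ on which the frequency of terminations is a positive constant accumulate at $b_*$.

\pf As $\mu$ and the errors tend to $0$, so do the offsets. The state $i$ beats after the last firing is then $(1+o(1))\kappa^i$. If $d=1$, then $f$ is a number of order $\mu$. When $\kappa^{q-1/3}<f<\kappa^{q-2/3}$ with $q$ large, every solution eventually fires exactly once in $q$ beats.

Let $d=2$. Let $q<q'$ be large consecutive continued fraction denominators of $\alpha$, and $l=\|q\alpha\|$. Choose $b$ so that the interval $J=\{f\ge\kappa^q/10\}$, taken half-open, has length $l$. The slopes of $f$ at its ends are of order $l$, and their ratio tends to $-1$. The interval $J'=\{f\ge-\kappa^q/10\}$ has length $l+O(\kappa^q/l)$. This is less than $l+\|q'\alpha\|$, since $\alpha$ is Diophantine.

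For $0<n<q'$ with $n\ne q$ we have $\|n\alpha\|\ge l+\|q'\alpha\|$. Visits to $J'$ therefore come in groups at least $q'$ beats apart. Each group is a single visit or two visits $q$ beats apart, and contains exactly one visit to $J$. In a group of two, both values of $f$ are less than $\kappa^q/2$, so at most one visit fires. Since $\kappa^{q'}=o(\kappa^q)$, at least one visit in each group fires.

These conclusions hold for all $\kappa^q/100$-orbits. By (O3), the firing frequency equals $l$ per beat for all parameters near $b$. \done

\section{Conclusion}

Under forcing with three frequencies, the boundary equilibrium bifurcation of \cite{wwhm} becomes a grazing of an invariant torus, and it opens onto an entire interval of strange nonchaotic attractors. On this interval the astronomical phases almost surely determine the history of the ice sheet, and errors in the initial state are forgotten exponentially fast. Yet an error $\delta$ in the critical ablation rate adds or removes a whole ice age once in every $\delta^{-1+o(1)}$ units of time, on average. This is the combination of pacing and unpredictability seen numerically in \cite{cruc}, \cite{ma}, \cite{mca}. The analysis of the threshold rule used only the properties of $g$ listed in \S3.2, so it applies to any system with a reduction of the same form.

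The theorem is local. The interval of parameters given by the proof is very short, and on it $\nu(b)=O(b-b_*)$, so the cycles are long compared with the forcing periods. We make no claim that the Pleistocene climate lies in this interval. How far the interval extends, and how it gives way to cycles locked to obliquity, are open questions that bear on the mid-Pleistocene transition.

We also expect the theorem to hold for more than three frequencies, but have not proved this. The argument requires that a window of $M$ beats contain fewer than $M^{1/2}$ resonances, so that the contraction across a buffer outweighs the number of patterns. Convexity supplies this bound for curves in the plane. In higher dimensions another idea is needed.

\begin{thebibliography}{99}\small
\bibitem{bjer} K. Bjerkl\"ov, Positive Lyapunov exponent and minimality for a class of one-dimensional quasi-periodic Schr\"odinger equations, {\em Ergodic Theory Dynam. Systems} 25 (2005).
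\bibitem{cs} V. Chulaevsky and Ya. Sinai, Anderson localization for the 1-D discrete Schr\"odinger operator with two-frequency potential, {\em Comm. Math. Phys.} 125 (1989).
\bibitem{cruc} M. Crucifix, Why could ice ages be unpredictable?, {\em Clim. Past} 9 (2013), 2253--2267.
\bibitem{dcw} B. De Saedeleer, M. Crucifix and S. Wieczorek, Is the astronomical forcing a reliable and unique pacemaker for climate? A conceptual model study, {\em Climate Dynamics} 40 (2013).
\bibitem{glass} L. Glass and M. Mackey, A simple model for phase locking of biological oscillators, {\em J. Math. Biol.} 7 (1979).
\bibitem{gsv} M. Goldstein, W. Schlag and M. Voda, On the spectrum of multi-frequency quasiperiodic Schr\"odinger operators with large coupling, {\em Invent. Math.} 217 (2019).
\bibitem{gopy} C. Grebogi, E. Ott, S. Pelikan and J. Yorke, Strange attractors that are not chaotic, {\em Physica D} 13 (1984), 261--268.
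\bibitem{hays} J. Hays, J. Imbrie and N. Shackleton, Variations in the Earth's orbit: pacemaker of the ice ages, {\em Science} 194 (1976).
\bibitem{herman} M. Herman, Une m\'ethode pour minorer les exposants de Lyapounov et quelques exemples montrant le caract\`ere local d'un th\'eor\`eme d'Arnold et de Moser sur le tore de dimension 2, {\em Comment. Math. Helv.} 58 (1983).
\bibitem{jager} T. J\"ager, Strange non-chaotic attractors in quasiperiodically forced circle maps, arXiv:0709.0269.
\bibitem{jarnik} V. Jarn\'{\i}k, \"Uber die Gitterpunkte auf konvexen Kurven, {\em Math. Z.} 24 (1926).
\bibitem{khr} J. Keener, F. Hoppensteadt and J. Rinzel, Integrate-and-fire models of nerve membrane response to oscillatory input, {\em SIAM J. Appl. Math.} 41 (1981).
\bibitem{keller} G. Keller, A note on strange nonchaotic attractors, {\em Fund. Math.} 151 (1996).
\bibitem{ma} T. Mitsui and K. Aihara, Dynamics between order and chaos in conceptual models of glacial cycles, arXiv:1302.0915.
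\bibitem{mca} T. Mitsui, M. Crucifix and K. Aihara, Bifurcations and strange nonchaotic attractors in a phase oscillator model of glacial-interglacial cycles, {\em Physica D} 306 (2015), 25--33.
\bibitem{mb} K. Morupisi and C. Budd, An analysis of the periodically forced PP04 climate model, using the theory of non-smooth dynamical systems, arXiv:2005.08561.
\bibitem{nww} A. Nadeau, J. Walsh and E. Widiasih, Synchronous glacial cycles in a nonsmooth conceptual climate model with asymmetric hemispheres, arXiv:2101.01707.
\bibitem{smith} H. Smith, {\em Monotone Dynamical Systems}, Amer. Math. Soc., 1995.
\bibitem{wwhm} J. Walsh, E. Widiasih, J. Hahn and R. McGehee, Periodic orbits for a discontinuous vector field arising from a conceptual model of glacial cycles, {\em Nonlinearity} 29 (2016); arXiv:1511.01227.
\bibitem{wzj} J. Wang, Q. Zhou and T. J\"ager, Genericity of mode-locking for quasiperiodically forced circle maps, arXiv:1607.01700.
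\bibitem{wsb} E. Widiasih, M. Stuecker and S. Baek, The Mid Pleistocene Transition from a Budyko-Sellers type energy balance model, arXiv:1806.03900.
\bibitem{zhang} Z. Zhang, On topological genericity of the mode-locking phenomenon, arXiv:1712.02481.
\end{thebibliography}

\end{document}
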